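# A short existence proof for measure solutions of the homogeneous Boltzmann equation without cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Morimoto, Wang and Yang on measure-valued solutions of the spatially homogeneous Boltzmann equation. It covers hard and soft potentials ($-2\le\gamma\le2$), including soft potentials with infinite energy. The proof uses two elementary pointwise estimates, one explicit sequence of approximate solutions, and dominated convergence. It also lowers the moment threshold for infinite-energy data to $\max(\gamma+2s,0)$.

## 1. Introduction

### 1.1 Setting

For $v,v_*\in\mathbb R^3$ put $z=v-v_*$ and $k=z/|z|$. The velocities after a collision with deviation angle $\theta\in(0,\pi/2]$ are
$$v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|z|}2\sigma,\qquad \sigma=k\cos\theta+\omega\sin\theta,$$
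where $\omega$ lies on the unit circle of $k^\perp$. We write $\mathbb E$ for the average over $\omega$. For the kernel $|z|^\gamma b(\cos\theta)$, put $d\beta(\theta)=2\pi b(\cos\theta)\sin\theta\,d\theta$ and
$$\Delta_\theta\psi=\mathbb E\big[\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\big],\qquad L\psi=\frac12\int|z|^\gamma\Delta_\theta\psi\,d\beta(\theta).$$
Both $\Delta_\theta\psi$ and $|z|^\gamma\Delta_\theta\psi$ are taken to be $0$ when $v=v_*$. Averaging over $\omega$ first is the usual meaning of the singular integral over the sphere.

Write $\mu(\psi)=\int\psi\,d\mu$. A *solution* is a weakly continuous family $(F_t)_{t\ge0}$ of probability measures on $\mathbb R^3$ such that, with $\Pi_t=F_t\otimes F_t$,
$$F_t(\psi)=F_0(\psi)+\int_0^t\Pi_\tau(L\psi)\,d\tau\qquad\text{for all }t\ge0,\ \psi\in C_b^2(\mathbb R^3),\tag{1}$$
the integral being absolutely convergent.

Let $\langle v\rangle=(1+|v|^2)^{1/2}$ and $m_p(\mu)=\mu(\langle\cdot\rangle^p)$. Let $P_p$ be the set of probability measures with $m_p<\infty$. Convergence in $P_p$ means weak convergence together with convergence of $m_p$.

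### 1.2 Known results

The main theorem of Morimoto, Wang and Yang [MWY, Theorem 1.2] is the following.

**Theorem A.** *Let $-2\le\gamma\le2$. Suppose that $b$ is integrable away from $\theta=0$, and that $\theta^{2+2s}b(\cos\theta)\to K>0$ as $\theta\to0$, with $0<s<1$.*

1. *Every $F_0\in P_2$ has a solution in $C([0,\infty);P_2)$ that conserves energy. If $\gamma>0$, then given $\ell,t_0>0$, it can be chosen with $m_\ell(F_t)<\infty$ for all $t\ge t_0$. If $\gamma<0$, it can be chosen so that every moment that is finite initially is locally bounded in time.*
2. *If $\gamma<0$ and $c_{\gamma,s}<\alpha<2$, every $F_0\in P_\alpha$ has a solution in $C([0,\infty);P_\alpha)$. Here*
$$c_{\gamma,s}=\begin{cases}(\gamma+2s)^+/(2s)&\text{if }s<1/2,\\ (\gamma+2s)^+&\text{if }s\ge1/2,\ \gamma+2s<1,\\ 1+(\gamma+2s-1)/(2s-1)&\text{if }\gamma+2s\ge1.\end{cases}$$

Two conventions of [MWY] need comment. First, zero mean is part of their definition of $P_\alpha$ for $\alpha>1$, so we also prove conservation of momentum. Second, their definition of solution is written with $L^\infty([0,\infty);P_\alpha)$. For $\alpha=2$ this bound follows from conservation of energy. For $\alpha<2$, the bound proved there (Lemma 3.3) and here holds on each finite time interval. Their separate smoothing theorem (Theorem 1.4) is not the subject of this paper.

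The proof in [MWY] has four main parts:

- a contraction argument on characteristic functions for the cutoff equation;
- Fourier characterizations of moments;
- for hard potentials, Povzner inequalities with a convex weight adapted to $F_0$, following Mischler and Wennberg [MW];
- a reverse Povzner inequality, to recover conservation of energy.

Hard potentials had been treated earlier by Lu and Mouhot [LM], who proved part (H) below. They use the Mehler transform to reduce to solutions with densities, and fractional binomial expansions to estimate moments. For $\gamma=0$ see also [TV, CK]. For infinite energy and $\gamma<0$, the best threshold I know of is $c_{\gamma,s}$. The same threshold and Fourier method appear in Qi's extension to inelastic collisions [Q].

### 1.3 The result, and what is new

**Theorem B.**

**(H)** *Let $0<\gamma\le2$ and $0<\int\theta^2(1+|\log\theta|)\,d\beta<\infty$. Every $F_0\in P_2$ has a solution $F\in C([0,\infty);P_2)$ that conserves momentum and energy and satisfies*
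$$m_p(F_t)\le C_p(1+1/t)^{(p-2)/\gamma}\qquad\text{for all }p\ge2,\ t>0.\tag{2}$$

**(S)** *Let $-2\le\gamma\le0$, $0<\alpha\le2$ and $\int\theta^{\min(2,\alpha-\gamma)}\,d\beta<\infty$. Every $F_0\in P_\alpha$ has a solution such that, for every $p\ge\alpha$ with $m_p(F_0)<\infty$, we have $F\in C([0,\infty);P_p)$ and*
$$m_p(F_t)\le e^{C_pt}m_p(F_0).\tag{3}$$
*It conserves momentum if $\alpha\ge1$, and energy if $\alpha=2$.*

**Theorem B implies Theorem A.** Under the hypotheses of Theorem A, $\int\theta^q\,d\beta<\infty$ for every $q>2s$. So (H) applies, and (S) applies whenever $(\gamma+2s)^+<\alpha\le2$. Part 1 follows from (H) and from (S) with $\alpha=2$. Part 2 follows because $c_{\gamma,s}\ge(\gamma+2s)^+$.

The main contribution is the proof, which uses no earlier result on the Boltzmann equation. Three choices make it short.

- **The datum and the kernel are truncated at the same level.** The truncated equation is solved by an explicit series. Although its kernel is bounded, its solution already satisfies (2) uniformly. So one limit suffices, conservation of energy is immediate for $\gamma>0$, and Povzner's inequality is needed only for polynomials.
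- **Soft potentials need no Povzner inequality.** One Taylor estimate handles all moments, below and above order 2, with no case distinction on $s$.
- **The limit is taken at fixed time and angle.** The angular singularity then enters only through a dominating function.

There are two by-products. First, the threshold $(\gamma+2s)^+$ is strictly below $c_{\gamma,s}$ when $s<1/2$ and $\gamma+2s>0$, and also when $\gamma+2s>1$.

Second, we supply an argument needed at $\gamma=-2$. The passage to the limit in [MWY, §3.1, arXiv version] relies on continuity of $L\psi$ and on locally uniform convergence of its truncations. At $\gamma=-2$ both fail in general at $v=v_*$; see (10). Section 5 shows that no extra term survives in the limit.

Several ingredients are borrowed, and are reproved here. The series is Wild's [W], in the form for bounded kernels used in [GPT]. The second-order cancellation in Lemma 1 is that of Goudon [G] and Villani [V]. Lemma 2 is a crude Povzner inequality [P], proved by multinomial expansion as in Fournier [F]. Pairing the rate (2) with a logarithmic angular condition comes from [LM].

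**Notation.** Throughout, $x=\langle v\rangle$ and $y=\langle v_*\rangle$. The positive constants $c,C$ never depend on $n,t,\theta,v,v_*$.

## 2. Two pointwise estimates

For continuous $\psi$, the function $\Delta_\theta\psi$ is continuous in $(v,v_*)$. Indeed, the circles over which we average move continuously, and shrink to a point as $z\to0$. For $\psi\in C^2$ and $p>0$ put
$$\|\psi\|_{(p)}=\max_{0\le j\le2}\ \sup_w\ \langle w\rangle^{j-p}|D^j\psi(w)|.$$

**Lemma 1.** *For $\psi\in C_b^2$,*
$$|\Delta_\theta\psi|\le\min\big(4\|\psi\|_\infty,\ \theta^2|z|^2\|D^2\psi\|_\infty\big).\tag{4}$$
*For $\psi\in C^2$, $p>0$ and $\min(p,2)\le q\le2$,*
$$|\Delta_\theta\psi|\le C_{p,q}\|\psi\|_{(p)}\,(\theta|z|)^q\,(x+y)^{(p-2)^+}.\tag{5}$$

*Proof.* We have $v'=v+u$ and $v_*'=v_*-u$, where
$$|u|=|z|\sin(\theta/2),\qquad \mathbb Eu=-z\sin^2(\theta/2).$$
All four velocities lie in the ball $\{\langle w\rangle\le x+y\}$. Suppose that $1<q\le2$ and that $\nabla\psi$ is $(q-1)$-Hölder on this ball with constant $H$. Taylor's formula gives
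$$|\Delta_\theta\psi|\le|\nabla\psi(v)-\nabla\psi(v_*)|\,|\mathbb Eu|+2H|u|^q\le3H|u|^q.$$
If $q\le1$ and $\psi$ itself is $q$-Hölder with constant $H$, the bound $3H|u|^q$ is immediate.

Taking $q=2$ proves (4), and also (5) for $p\ge2$. Now let $p\le q\le2$. If $q\le1$, then $|\nabla\psi(w)|\le\|\psi\|_{(p)}|w|^{q-1}$. If $q>1$, then $|D^2\psi(w)|\le\|\psi\|_{(p)}|w|^{q-2}$. For $0<a\le1$, the integral of $|w|^{a-1}$ over a segment of length $h$ is at most $2h^a/a$. So in both cases we can take $H=C_q\|\psi\|_{(p)}$. ∎

**Lemma 2.** *If $p\ge4$ is an even integer and $x\ge y$, then*
$$\Delta_\theta\langle\cdot\rangle^p\le\sin^2\theta\,\big(-\tfrac12x^p+C_p\,x^{p-2}y^2\big).$$

*Proof.* Let $\lambda=\sin^2(\theta/2)$, so that $4\lambda(1-\lambda)=\sin^2\theta$. Squaring the formula for $v'$ gives
$$\langle v'\rangle^2=X+Y+Z,\qquad X=(1-\lambda)x^2,\quad Y=\lambda y^2,\quad Z=|z|\sin\theta\;v\cdot\omega .$$
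Since $|z|\,|v\cdot\omega|\le|v\times z|=|v\times v_*|$, we have $Z^2\le4XY=x^2y^2\sin^2\theta$. Also $X,Y,|Z|\le x^2$.

Expand $(X+Y+Z)^{p/2}$. Odd powers of $Z$ have mean zero. Every other monomial, except $X^{p/2}$ and $Y^{p/2}$, contains a factor $XY$ or $Z^2$, and so is at most $x^{p-2}y^2\sin^2\theta$. The same holds for $v_*'$, with $\lambda$ and $Z$ replaced by $1-\lambda$ and $-Z$. The remaining terms of $\Delta_\theta\langle\cdot\rangle^p$ add up to
$$\big(\lambda^{p/2}+(1-\lambda)^{p/2}-1\big)(x^p+y^p)\le-2\lambda(1-\lambda)x^p=-\tfrac12x^p\sin^2\theta.\qquad∎$$

## 3. Approximate solutions

### 3.1 Construction

For $n\ge1$ put
$$\Phi_n=\min(|z|^\gamma,n^{|\gamma|}),\qquad L_n\psi=\frac12\int_{\theta\ge1/n}\Phi_n\,\Delta_\theta\psi\,d\beta .$$
Obtain $F_0^n$ from $F_0$ by moving the mass in $\{\langle v\rangle>n\}$ to the origin. Then $m_p(F_0^n)\le m_p(F_0)$, and $F_0^n(\psi)\to F_0(\psi)$ for every $F_0$-integrable $\psi$.

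Fix $n$ and a number $\Lambda>n^{|\gamma|}\beta([1/n,\pi/2])$. For probability measures $\mu,\nu$, define
$$(\mu\circ\nu)(\psi)=(\mu\otimes\nu)\Big(\frac{\psi(v)+\psi(v_*)}2+\frac{L_n\psi}\Lambda\Big).$$
By the choice of $\Lambda$, the integrand is an average of values of $\psi$ at $v,v_*,v',v_*'$. So $\mu\circ\nu$ is a probability measure. Put
$$G_1=F_0^n,\qquad G_j=\frac1{j-1}\sum_{i=1}^{j-1}G_i\circ G_{j-i},\qquad F_t^n=\sum_{j\ge1}a_j(t)\,G_j,$$
where $a_j(t)=e^{-\Lambda t}(1-e^{-\Lambda t})^{j-1}$. Each $F_t^n$ is a probability measure. We write $\Pi_t^n=F_t^n\otimes F_t^n$.

Collisions conserve $|v|^2+|v_*|^2$, so by induction $G_j$ is supported in $\{|v|^2\le jn^2\}$. Hence $F_t^n$ has all moments, and the series can be differentiated termwise against any continuous $\psi$ of polynomial growth. We have $a_1'+\Lambda a_1=0$, and $a_j'+\Lambda a_j=\Lambda(j-1)a_ia_{j-i}$ for $0<i<j$. Therefore $\partial_tF_t^n=\Lambda(F_t^n\circ F_t^n-F_t^n)$, that is,
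$$\frac d{dt}F_t^n(\psi)=\Pi_t^n(L_n\psi).\tag{6}$$
In particular, $F^n$ conserves momentum and energy.

### 3.2 Moments in case (S)

Let $p\ge\alpha$ and $q=\min(2,p-\gamma)$. Then
$$\int\theta^q\,d\beta<\infty,\qquad 0\le\gamma+q\le\min(p,2)\le q.$$
Since $|z|\le x+y$, estimate (5) gives
$$|z|^\gamma|\Delta_\theta\psi|\le C\|\psi\|_{(p)}\,\theta^q\,(x^p+y^p).\tag{7}$$
Taking $\psi=\langle\cdot\rangle^p$ in (6), we get $\frac d{dt}m_p(F_t^n)\le C_p\,m_p(F_t^n)$. So $F^n$ satisfies (3), uniformly in $n$.

### 3.3 Moments in case (H)

Let $p\ge4$ be even. Here $\Phi_n=\min(|z|,n)^\gamma$. If $x\ge y$, then $x-y\le|z|\le2x$. Since $\gamma\le2$ and $y\ge1$, this gives
$$\tfrac14\min(x,n)^\gamma-y^2\le\Phi_n\le4x^2 .$$
For large $n$, the integral $\int_{\theta\ge1/n}\sin^2\theta\,d\beta$ lies between two positive constants. Lemma 2 therefore yields
$$L_n\langle\cdot\rangle^p\le-c\,x^p\min(x,n)^\gamma+C(x^py^2+x^2y^p).\tag{8}$$
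The left side is symmetric in $v,v_*$, and $x^p\min(x,n)^\gamma$ increases with $x$. So (8) also holds when $x<y$.

Let $E=m_2(F_0)$, so that $m_2(F_t^n)\le E$. Define $\rho=\rho(t)>0$ by
$$m_p(F_t^n)=2E\rho^{\,p-2}.$$
Since $F_0^n$ is supported in $\{x\le n\}$, we have $\rho(0)<n$.

The region $\{x\le\rho\}$ contributes at most $E\rho^{p-2}$ to $m_p(F_t^n)$, which is half of the total. So, whenever $\rho\le n$,
$$\int x^p\min(x,n)^\gamma\,dF_t^n\ge\tfrac12\rho^\gamma\,m_p(F_t^n).$$
Together with (6) and (8), this gives
$$\rho'\le(C_1-c_1\rho^\gamma)\,\rho\qquad\text{whenever }\rho\le n,$$
with $c_1,C_1>0$ independent of $n$.

Take $n$ so large that $c_1n^\gamma>C_1$. Then $\rho$ never reaches $n$, because $\rho'$ would be negative at the first such time. Hence $(\rho^{-\gamma})'\ge\gamma(c_1-C_1\rho^{-\gamma})$ for all $t$, and
$$\rho(t)^\gamma\le\frac{C_1}{c_1(1-e^{-\gamma C_1t})}\le C(1+1/t).$$
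This is (2) for $F^n$ and even $p$. Hölder's inequality between $m_2$ and an even moment extends it to every $p\ge2$. Thus, for each $p\ge2$, $F^n$ satisfies (2) uniformly for large $n$.

## 4. Passage to the limit

**Domination.** Fix $\psi\in C_b^2$. By (4), $|\Delta_\theta\psi|\le C_\psi\min(1,\theta^2|z|^2)$. Hence, for large $n$,
$$\Pi_t^n\big(|z|^\gamma|\Delta_\theta\psi|\big)\le C_\psi W(t,\theta),\qquad W=\begin{cases}\min\big(1,\theta^2(1+1/t)\big)&\text{in case (H)},\\ \theta^qe^{Ct}&\text{in case (S)},\end{cases}\tag{9}$$
where $q=\min(2,\alpha-\gamma)$. In case (H) we used the bounds on $m_2$ and $m_{2+\gamma}$. In case (S) we used $\min(1,r^2)\le r^q$, $0\le\gamma+q\le\alpha$, and the bound on $m_\alpha$.

For every $T$, the function $W$ is integrable with respect to $dt\,d\beta$ on $[0,T]\times(0,\pi/2]$. In case (H) this is because $\int_0^TW\,dt\le C_T\,\theta^2(1+|\log\theta|)$.

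**Compactness.** By (6) and (9), the functions $t\mapsto F_t^n(\psi)$ are equicontinuous on bounded intervals. The bound on $m_2$ or $m_\alpha$ makes the measures $F_t^n$ tight, uniformly on bounded intervals. Apply the Arzelà–Ascoli theorem to a countable, uniformly dense set of $\psi\in C_c^\infty$. We obtain a subsequence and a weakly continuous family of probability measures $F_t$, starting from $F_0$, such that $F_t^n\to F_t$ weakly for every $t$. Then also $\Pi_t^n\to\Pi_t$ weakly.

By lower semicontinuity, $F$ satisfies (2) or (3). It therefore satisfies (9) as well, so the integral in (1) converges absolutely.

**The equation for $\gamma>-2$.** Integrate (6) in time. By (9) and dominated convergence in $(t,\theta)$, equation (1) follows once we show that, for fixed $t>0$ and $\theta$,
$$\Pi_t^n(\Phi_n\Delta_\theta\psi)\longrightarrow\Pi_t(|z|^\gamma\Delta_\theta\psi).$$
The continuous functions $\Phi_n\Delta_\theta\psi$ converge locally uniformly to $|z|^\gamma\Delta_\theta\psi$. This is clear for $\gamma\ge0$. For $\gamma<0$ the two differ only where $|z|<1/n$, and there both are $O(n^{-2-\gamma})$ by (4).

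In case (S) these functions are uniformly bounded, by (4). In case (H) they are $O(x^2+y^2)$, and $m_4(F_t^n)$ is bounded in $n$. In both cases they are uniformly integrable, so weak convergence gives the claim.

## 5. The equation for $\gamma=-2$

At this endpoint, pairs of velocities that merge in the limit could leave an extra second-order term, carried by the atoms of $F_t$. We identify this term and show that it vanishes. The hypothesis on $\beta$ is now $\int\theta^2d\beta<\infty$.

**The possible extra term.** Expand $\psi$ to second order about $(v+v_*)/2$, and use
$$\mathbb E(\sigma\otimes\sigma)-k\otimes k=\tfrac12\sin^2\theta\,(I-3k\otimes k).$$
This gives
$$\Delta_\theta\psi=\sin^2\theta\;M(z):D^2\psi(v)+R_\theta,\qquad M(z)=\tfrac18\big(|z|^2I-3z\otimes z\big).\tag{10}$$
The remainder $R_\theta$ is continuous, and $|R_\theta|\le C_\psi\theta^2|z|^2$ by (4). Moreover $R_\theta=o(|z|^2)$ as $z\to0$, locally uniformly in $v$. So $\Phi_nR_\theta$ converges boundedly and locally uniformly to $|z|^{-2}R_\theta$, extended by $0$ on the diagonal. Its contribution passes to the limit as in Section 4.

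For the first term of (10), note that $|\Phi_nM|\le1$. Along a further subsequence, the matrix-valued measures $\Phi_nM\,d\Pi_t^n\,dt$ therefore converge weakly on bounded time intervals. Their limit has the form $N(t,v,v_*)\,d\Pi_t\,dt$, with $N$ a bounded Borel field of symmetric matrices. On the open set $\{v\ne v_*\}$, locally uniform convergence gives $N=|z|^{-2}M$.

Put $A(t,v)=\frac12\big(\int\sin^2\theta\,d\beta\big)N(t,v,v)$. The limit of (6) is then
$$F_T(\psi)=F_0(\psi)+\int_0^TF_t(\mathcal A_t\psi)\,dt\qquad(\psi\in C_b^2),\tag{11}$$
where
$$\mathcal A_t\psi(v)=\int L\psi(v,v_*)\,F_t(dv_*)+F_t(\{v\})\,A(t,v):D^2\psi(v).$$
By (4), $|\mathcal A_t\psi|\le C\|D^2\psi\|_\infty$.

**The extra term vanishes.** As in Wiener's lemma, we detect atoms with a quadratic functional. Let $g\in C_c^\infty(\mathbb R^6)$ satisfy $g(v,w)=g(w,v)$, and put $\psi_t(v)=\int g(v,w)F_t(dw)$. Then
$$\Pi_T(g)-\Pi_0(g)=2\int_0^TF_t(\mathcal A_t\psi_t)\,dt.\tag{12}$$
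To see this, write $g$ as a Fourier integral of products $e^{i\xi\cdot v}e^{i\eta\cdot w}$, and apply (11) and the product rule to each product. The integrals can be exchanged because the terms are $O(|\xi|^2+|\eta|^2)$ and $\hat g$ decays rapidly.

Now take
$$g(v,w)=\varepsilon^2\,\phi\Big(\frac{v+w}2\Big)\,h\Big(\frac{v-w}\varepsilon\Big),\qquad\phi,h\in C_c^\infty(\mathbb R^3),\quad h\text{ even},$$
and let $\varepsilon\to0$. Both $\psi_t$ and the left side of (12) are uniformly $O(\varepsilon^2)$. Since $D_v^2g=\phi(\frac{v+w}2)\,D^2h(\frac{v-w}\varepsilon)+O(\varepsilon)$, we have
$$D^2\psi_t(v)\longrightarrow F_t(\{v\})\,\phi(v)\,D^2h(0)$$
pointwise and boundedly. Also $L\psi_t=0$ for $z=0$, while for $z\ne0$ estimate (4) gives
$$|L\psi_t|\le C\int\min\big(\varepsilon^2|z|^{-2},\theta^2\big)\,d\beta\longrightarrow0,$$
again boundedly. So (12) becomes, in the limit,
$$\int_0^T\!\!\int F_t(\{v\})^2\,\phi(v)\,A(t,v):D^2h(0)\;F_t(dv)\,dt=0.$$
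The time $T$, the function $\phi$ and the symmetric matrix $D^2h(0)$ are arbitrary. Hence $F_t(\{v\})A(t,v)=0$ almost everywhere with respect to $F_t(dv)\,dt$, and (11) is exactly (1).

## 6. Conservation laws and continuity

**Case (H).** For fixed $t>0$, the moments $m_4(F_t^n)$ are bounded. So the momentum and energy of $F_t^n$ converge to those of $F_t$. They equal the momentum and energy of $F_0^n$, which converge to those of $F_0$. Thus both are conserved. Weak continuity and constant energy give $F\in C([0,\infty);P_2)$.

**Case (S).** Let $p\ge\alpha$ with $m_p(F_0)<\infty$, and let $\|\psi\|_{(p)}<\infty$. Choose $\chi\in C_c^\infty$ equal to $1$ near the origin. The functions $\psi_R(v)=\psi(v)\chi(v/R)$ satisfy $\sup_{R\ge1}\|\psi_R\|_{(p)}<\infty$. By (7), (3) and dominated convergence, (1) extends from $\psi_R$ to $\psi$.

The choice $\psi=\langle\cdot\rangle^p$ shows that $t\mapsto m_p(F_t)$ is continuous, so $F\in C([0,\infty);P_p)$. The choices $\psi=v_j$ (if $\alpha\ge1$) and $\psi=|v|^2$ (if $\alpha=2$) have $L\psi=0$, and give the conservation laws.

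This completes the proof of Theorem B, and hence of Theorem A. ∎
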